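\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}
\newtheorem{defn}[lem]{Definition}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
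\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dR}{\mathrm{dR}}

\title[The monodromy property for arrangement covers]{The motivic monodromy property for Calabi--Yau covers of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a Calabi--Yau variety over $\CC(\!(t)\!)$ which is birational to a cyclic cover of $\PP^n$ branched along a non-resonant hyperplane arrangement. We show that the negative of every pole of the equivariant motivic zeta function of $X$ is an exponent of the Picard--Fuchs equation of its volume form. In particular, $X$ has the monodromy property of Halle and Nicaise. No assumption is made on the reduction of the arrangement or on the Galois action on it. This gives, in every dimension $n\geq 3$, a complete family of strict Calabi--Yau manifolds all of whose degenerations have the monodromy property.
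\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $K=\CC(\!(t)\!)$, and let $X$ be a Calabi--Yau variety over $K$, by which we mean a smooth, proper, geometrically connected $K$-variety with trivial canonical bundle. Fix a volume form $\omega$ on $X$. The motivic zeta function of $(X,\omega)$ is
\[
Z_{X,\omega}(T)=\sum_{d>0}\Big(\int_{X(d)}|\omega(d)|\Big)T^d\in\M^{\hat\mu}_{\CC}[\![T]\!],
\]
where $X(d)$ is the base change of $X$ to $\CC(\!(t^{1/d})\!)$. Up to normalization, this is the volume Poincar\'e series of Nicaise and Sebag \cite{NS}, in the $\hat\mu$-equivariant form constructed by Hartmann \cite{Ha}. It is a rational function with denominators $1-\LL^aT^b$, and the quotients $a/b$ that are needed are called its poles.

The main reason to study such series is the monodromy conjecture. For Denef and Loeser's zeta function \cite{DL}, which is a volume Poincar\'e series by \cite{NS,Ha}, it predicts that each pole $s$ gives a local monodromy eigenvalue $\exp(2\pi i s)$. Halle and Nicaise \cite{HN1,HN2} asked the same question for $Z_{X,\omega}(T)$. They say that $X$ has the \emph{monodromy property} if, for every pole $s$, the number $\exp(2\pi i s)$ is a monodromy eigenvalue on the cohomology of $X$.

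They proved that the largest pole always gives an eigenvalue. They also proved that there is no other pole if $X$ is an abelian variety or has an equivariant Kulikov model \cite{HN2}. Further known cases include Kummer surfaces \cite{Ov}, classes of K3 surfaces with a triple-point-free model \cite{Ja}, and the Lefschetz degenerations and the example of Cynk and van Straten treated in \cite{LN}. For strict Calabi--Yau varieties of dimension at least three, these results require a model of a special shape. We know of no complete family of such varieties with non-trivial moduli for which all degenerations have been treated.

\medskip
\noindent
In this paper we treat such families in every dimension. Let $F\in K[x_0,\dots,x_n]$ be homogeneous of degree $r(n+1)$, and assume that $F$ is a product of linear forms over an algebraic closure of $K$. We consider
\[
W=\{y^r=F(x)\neq0\},\qquad \omega=\frac1y\sum_{j=0}^n(-1)^jx_j\,dx_0\wedge\dots\wedge\widehat{dx_j}\wedge\dots\wedge dx_n,
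\]
and call $(W,\omega)$ an \emph{arrangement cover}. It is \emph{non-resonant} if $F^{1/r}$ has non-trivial monodromy around every dense edge of the arrangement, see Definition~\ref{def cover}. This is a condition on the geometric generic fiber only. At $t=0$ the hyperplanes may collide in any way, and the monodromy may permute them.

Let $b_\omega(s)\in\CC[s]$ be the indicial polynomial at $t=0$ of the Picard--Fuchs equation of $\omega$. It is the global counterpart of the Bernstein--Sato polynomial, so the following result corresponds to the strong form of the monodromy conjecture.

\begin{thm*}[Theorem \ref{main}]
Let $X$ be a Calabi--Yau variety over $K$ with volume form $\omega$, and assume that $(X,\omega)$ is birational to a non-resonant arrangement cover. Then
\[
Z_{X,\omega}(T)\in\M^{\hat\mu}_{\CC}\Big[T,\frac1{1-\LL^aT^b}\Big]_{(a,b)\in\Z\times\Z_{>0},\ b_\omega(-a/b)=0}.
\]
In particular $X$ has the monodromy property, and the required eigenvalues occur on its middle cohomology.
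\end{thm*}

\begin{cor*}[Corollary \ref{families}]
Every Calabi--Yau variety over $K$ which is birational to a double cover of $\PP^n_K$, branched along $2n+2$ geometric hyperplanes in general position, has the monodromy property.
\end{cor*}

\noindent
For $n\geq3$, the crepant resolutions of these double covers form a complete family of strict Calabi--Yau $n$-folds with $n^2$ moduli \cite{SXZ2}. For each $n\geq 3$ this family has degenerations with more than one pole, which have no equivariant Kulikov model over any finite extension of $K$, see Example~\ref{example}. We do not settle the question of Halle and Nicaise for arbitrary Calabi--Yau varieties, and we do not compare orders of poles with multiplicities of roots.

\medskip
\noindent
The proof has two parts. They are linked by a convex piecewise affine function $\wt$, which we attach to $F$ in Section~\ref{covers}.

In Section~\ref{integration} we show that every pole equals $-\wt(v)$ for a vertex $v$ of this function. We cut $W$ into the fibers of its tropicalization map, in the spirit of \cite{NP}, and build equivariant weak N\'eron models of the fibers from fixed loci of the Galois action. The passage from $W$ to $X$ uses the birational invariance theorem of Lunardon and Nicaise \cite{LN}.

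In Section~\ref{PF} we show that $b_\omega(\wt(v))=0$ for every vertex $v$. The special fiber can be highly resonant even when the generic fiber is not, so one has to rule out cancellation between different vertices. We do this with a vanishing theorem for logarithmic polyvector fields. On a single component of a semistable model, it shows that the leading term of $\omega$ is not exact. On the whole special fiber, it shows that the Gauss--Manin lattice has no torsion, so that this class is still visible on the generic fiber.

The use of a vanishing theorem to prove that a multivalued form is not exact is due to Esnault and Viehweg \cite{EV2}. It was applied to the monodromy conjecture by Loeser \cite{Lo}; see \cite{BSZ} for recent work in this direction. The local analogue of our problem concerns the Denef--Loeser zeta function of a fixed complex arrangement. There the weak conjecture was proved in \cite{BMT}, and the strong one in \cite{DY} and \cite{Wu}. We do not use these results.

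\section{Preliminaries}

\subsection{Laurent series}
We put $k=\CC$, $R=k[\![t]\!]$, $K=k(\!(t)\!)$, $R(d)=k[\![t^{1/d}]\!]$ and $K(d)=k(\!(t^{1/d})\!)$. The field $K^a=\bigcup_dK(d)$ is an algebraic closure of $K$. Its valuation $\val$ is normalized by $\val(t)=1$. The group $\Gal(K^a/K)=\hat\mu$ is topologically generated by the element $\sigma$ with $\sigma(t^q)=\exp(2\pi iq)t^q$.

\subsection{The equivariant Grothendieck ring}
We write $\M=\M_k^{\hat\mu}$ for the Grothendieck ring of $k$-varieties with good $\hat\mu$-action, localized at $\LL=[\A^1_k]$, see \cite[Section~4.1]{Ha}. In this ring, an equivariant affine bundle of rank $c$ over $Z$ with affine action has class $[Z]\LL^c$. Suppose that $Z\to Z/\mathbb S$ is a torsor under a torus $\mathbb S$ whose action commutes with that of $\hat\mu$. Then $Z$ is a fiber product of equivariant line bundles with their zero sections removed, so
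\begin{equation}\label{torsor}
[Z]=(\LL-1)^{\dim\mathbb S}[Z/\mathbb S].
\end{equation}
Induction from the closed subgroup generated by $\sigma^e$ to $\hat\mu$ respects the defining relations. We denote the resulting $\Z[\LL^{\pm1}]$-linear map by $\Ind_e$.

For a finite set $P\subset\Q$, let $\M[T]_P\subset\M[\![T]\!]$ be the $\M[T]$-algebra generated by the series $(1-\LL^aT^b)^{-1}$ with $(a,b)\in\Z\times\Z_{>0}$ and $a/b\in P$. We say that its elements \emph{have poles in $P$}. The next lemma lets us invert the elements $1-\LL^{-j}$ without losing information on poles; compare \cite[Section~3]{LN}.

\begin{lem}\label{localization}
Let $P,P'\subset\Q$ be finite with $P\neq\emptyset$, and let $Z\in\M[T]_{P'}$. Assume that $cZ\in\M[T]_P$, where $c$ is a product of elements $1-\LL^{-j}$ with $j>0$. Then $Z\in\M[T]_P$.
\end{lem}

\begin{proof}
Choose a product $Q$ of polynomials $1-\LL^aT^b$ such that $QZ\in\M[T]$, and choose $a_0/b_0\in P$. Modulo the ideal $(1-\LL^{-j},1-\LL^aT^b)$ we have $\LL^j=1$ and $T^{bj}=1$. So this ideal contains $1-\LL^{a_0bj}T^{b_0bj}$, which is a unit of $\M[T]_P$. Hence $c$ and $Q$ generate the unit ideal of $\M[T]_P$, and $Z$ is an $\M[T]_P$-linear combination of $cZ$ and $QZ$.
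\end{proof}

\subsection{Equivariant motivic integrals}
Let $A$ be a separated, smooth, quasi-compact rigid $K$-variety with a gauge form $\omega$. Choose a $\mu_d$-equivariant weak N\'eron model of $A(d)=A\times_KK(d)$. Let $C(i)$ be the union of the components of its special fiber along which $\omega$ has order $i$ with respect to $t^{1/d}$. Then
\[
\int_{A(d)}|\omega|:=\sum_{i\in\Z}[C(i)]\LL^{-i}\in\M
\]
does not depend on the model. This follows from the equivariant change of variables formula, see \cite[Section~6.2]{Ha} and \cite[Section~2.2]{HN2}. We use the normalization of \cite{HN2}, which differs from that of \cite{Ha} by the factor $\LL^{\dim A}$.

The integral is additive on disjoint unions. Two quasi-compact open subvarieties of a separated rigid variety have the same integral if they have the same $K(d)$-points, because a weak N\'eron model of their intersection serves for both.

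\subsection{The Picard--Fuchs equation}\label{prelim PF}
Let $X$ be a Calabi--Yau variety of dimension $n$ over $K$ with volume form $\omega$. The derivation $\theta=t\partial_t$ acts on $H^n_{\dR}(X/K)$ through the Gauss--Manin connection. Let $D_\omega\in K\langle\theta\rangle$ be the monic operator of smallest order that kills $[\omega]$. The connection is regular singular, so $D_\omega$ has coefficients in $R$ by the Fuchs criterion \cite{De}. We write its reduction modulo $t$ as $b_\omega(\theta)$, with $b_\omega\in k[s]$.

The roots of $b_\omega$ are the eigenvalues of the residue on the lattice $R\langle\theta\rangle[\omega]$. The exponentials $\exp(-2\pi is)$ of the eigenvalues $s$ of the residue on any $\theta$-stable lattice in $H^n_{\dR}(X/K)$ are the eigenvalues of $\sigma$ on $H^n(X_{K^a},\Q_\ell)$; see \cite{St}, and \cite{SV}, \cite[Section~3]{HN2} for a formal base. The characteristic polynomial of $\sigma$ is a product of cyclotomic polynomials, so the sign is irrelevant. Thus
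\begin{equation}\label{eigen}
b_\omega(s)=0\ \Longrightarrow\ \exp(\pm2\pi is)\text{ are eigenvalues of $\sigma$ on }H^n(X_{K^a},\Q_\ell).
\end{equation}

\section{Arrangement covers with Galois action}\label{covers}

\subsection{Arrangement covers}
Fix $n,r\geq1$. Let $F\in K[x_0,\dots,x_n]$ be homogeneous of degree $r(n+1)$, with
\[
F=\gamma\prod_{i=1}^ml_i^{e_i},\qquad\gamma\in K^\times,\ e_i>0,
\]
for pairwise non-proportional linear forms $l_i$ over $K^a$. We scale each $l_i$ so that its first non-zero coefficient is $1$. Then $\sigma$ permutes the $l_i$, and we write $\sigma(l_i)=l_{\sigma i}$. Fix $N_0$ such that all $l_i$ are defined over $K(N_0)$.

Put $\alpha_i=e_i/r$. For $I\subset[m]=\{1,\dots,m\}$ and $w\in\RR^m$ we write $w(I)=\sum_{i\in I}w_i$. We denote by $\rk(I)$ the rank of $(l_i)_{i\in I}$; this defines a matroid $M$ on $[m]$. For the facts on matroid polytopes used below we refer to \cite{FS}.

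\begin{defn}\label{def cover}
Let $U=\PP^n_K\setminus\{F=0\}$. Let $W\to U$ be the \'etale cover $y^r=F$, where $y$ has degree $n+1$, and let $\omega$ be the gauge form on $W$ given in the introduction. We call $(W,\omega)$ an \emph{arrangement cover}. It is \emph{non-resonant} if $\alpha(I)\notin\Z$ for every connected flat $I$ of $M$ with $1\leq\rk(I)\leq n$. These flats correspond to the \emph{dense edges} of the arrangement.
\end{defn}

\noindent
From now on $X$ is a Calabi--Yau variety over $K$, and we are given a birational map between $X$ and $W$ under which $\omega$ becomes a volume form on $X$. Non-resonance will not be needed before Lemma~\ref{injective}.

\begin{lem}\label{interior}
The matroid $M$ is connected of rank $n+1$. For every non-constant vector $u\in\RR^m$ we have $\max_Bu(B)>\langle\alpha,u\rangle$, where $B$ runs over the bases of $M$.
\end{lem}

\begin{proof}
Let $I$ be a flat with $1\leq\rk(I)\leq n$, and blow up the corresponding linear subspace of $\PP^n_{K^a}$. Let $E$ be a divisor over $W_{K^a}$ lying above the exceptional divisor, with ramification index $e$. Then $1+\ord_E\omega=e(\rk(I)-\alpha(I))$. Since $\omega$ is regular on $X$, this number is positive, so $\alpha(I)<\rk(I)$.

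As $\alpha([m])=n+1$, it follows that $\rk([m])=n+1$. As all $\alpha_i$ are positive, it also follows that $\alpha(I)<\rk(I)$ for every non-empty proper subset $I$ of $[m]$. So $\alpha$ lies in the interior of the base polytope of $M$, relative to the hyperplane of vectors with sum $n+1$. This implies both claims.
\end{proof}

\subsection{The weight function}
For a basis $B$, let $\Delta_B=\det(l_i)_{i\in B}$, which is defined up to sign. Put
\[
\varphi_B=\frac{\Delta_B\,y}{\prod_{i\in B}l_i}\in\cO(W_{K^a})^\times .
\]
If $B=\{i_0,\dots,i_n\}$, then
\begin{equation}\label{eta}
\eta_B:=\varphi_B\,\omega=\pm\dlog(l_{i_1}/l_{i_0})\wedge\dots\wedge\dlog(l_{i_n}/l_{i_0}).
\end{equation}
Let $V=\{w\in\RR^m\mid w([m])=0\}$, on which $\sigma$ acts by permuting coordinates. For $w\in V$ we set
\[
w_y=\frac{\val(\gamma)}r+\langle\alpha,w\rangle,\qquad\tilde w=(w,w_y),\qquad
\wt(w)=\max_B\big(w(B)-\val(\Delta_B)\big)-w_y .
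\]
For $x\in W(K^a)$, let $\trop(x)=(\val l_i(x))_i$, where the homogeneous coordinates of $x$ are scaled so that this vector lies in $V$. The map $\trop$ is $\sigma$-equivariant, and
\begin{equation}\label{wt phi}
\wt(\trop(x))=-\min_B\val\varphi_B(x).
\end{equation}

The function $\wt$ is convex, piecewise affine and $\sigma$-invariant. By Lemma~\ref{interior} it is proper and bounded below. We partition $V$ into \emph{cells}, according to the set $\mathfrak B_w$ of bases at which the maximum is attained. The cells are relatively open rational polyhedra, permuted by $\sigma$. The zero-dimensional ones are the \emph{vertices}. The closure of every cell contains a vertex, because the base polytope of $M$ has dimension $m-1$.

\subsection{Tubes and the group action on them}\label{tubes}
The following description is standard for tropical linear spaces, see \cite{Sp}. Let $w$ be a rational point of a cell $\tau$. The forms $z_i=t^{-w_i}l_i$ generate a lattice over the valuation ring of $K^a$, and $(z_i)_{i\in B}$ is a basis of this lattice exactly when $B\in\mathfrak B_w$. The linear relations between the reductions of the $z_i$ cut out a subspace $L_\tau\subset k^m$ of dimension $n+1$. Its Pl\"ucker coordinate at $B$ is the leading coefficient of $\Delta_B$ if $B\in\mathfrak B_w$, and is zero otherwise. So $L_\tau$ depends only on $\tau$.

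The matroid $M_\tau$ of $L_\tau$ has set of bases $\mathfrak B_w$. If $\tau$ is a vertex, then the base polytope of $M_\tau$ has dimension $m-1$, so $M_\tau$ is connected. Let $U_\tau\subset\PP(L_\tau)$ be the complement of the coordinate hyperplanes.

We call $\trop^{-1}(w)$ the \emph{tube} over $w$. Use the coordinates $z_i$ and $z=t^{-w_y}y$ on it. For sufficiently divisible $D$, the tube is then the generic fiber of a smooth affine formal $R(D)$-scheme $\cU_w$ with special fiber
\[
W_\tau=\Big\{(z_i)\in L_\tau,\ z^r=\bar\gamma\prod z_i^{e_i}\Big\}\subset\mathbb T:=(\Gm^m\times\Gm)/\Gm .
\]
Here $\bar\gamma$ is the leading coefficient of $\gamma$, and $\Gm$ acts with weights $(1,\dots,1,n+1)$. The variety $W_\tau$ is an \'etale cover of $U_\tau$, and may be empty.

\begin{lem}\label{tube lemma}
Let $w$ be a rational point of the cell $\tau$.
\begin{enumerate}
\item The form $t^{-\wt(w)}\omega$ generates $\Omega^n_{\cU_w/R(D)}$.
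\item The subtorus of $\mathbb T$ whose cocharacter space is spanned by the differences $\tilde w'-\tilde w$, for $w'\in\tau$, preserves $W_\tau$.
\item If $\sigma^ew=w$, then $\sigma^e$ acts on $\cU_w$. The induced automorphism of $W_\tau$ is
\[
g_{e,w}=\exp(2\pi i\,e\tilde w)\cdot\sigma^e,
\]
a permutation of the coordinates $z_i$ followed by a translation in $\mathbb T$.
\end{enumerate}
\end{lem}

\begin{proof}
For $B\in\mathfrak B_w$, the form $\eta_B$ is a generator, and $t^{\wt(w)}\varphi_B$ is a unit on $\cU_w$. This gives (1). For $u=w'-w$, the number $u(B)$ is the same for all $B\in\mathfrak B_w$. So the corresponding one-parameter subgroup rescales the Pl\"ucker vector of $L_\tau$. It preserves the remaining equation because $w'_y-w_y=\langle\alpha,u\rangle$. This gives (2). For (3), take leading coefficients in $l_{\sigma^ei}(\sigma^ex)=\sigma^e(l_i(x))$ and $y(\sigma^ex)=\sigma^e(y(x))$.
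\end{proof}

\section{Equivariant motivic integration on arrangement covers}\label{integration}

\subsection{Weak N\'eron models of tubes}
Let $g$ be an automorphism of finite order of a smooth $k$-variety, and let $C$ be a component of its fixed locus. Write the eigenvalues of $g$ on the tangent space at a point of $C$ as $\exp(-2\pi iq_j)$, with $0\leq q_j<1$, and put $\age(C)=\sum_jq_j$.

Let $w\in\tau$ be a rational point whose $\sigma$-orbit has length $e$. The union of the tubes over this orbit descends to a quasi-compact open $A_w\subset W^{\mathrm{an}}$. It has no $K(d)$-points unless $e$ divides $d$. The next computation rests on the relation between tame descent and fixed loci, which goes back to \cite{Ed}.

\begin{prop}\label{descent}
Assume that $e$ divides $d$. For $\beta\in\Q$, let $C_\beta$ be the union of the components $C$ of the fixed locus of $g_{d,w}$ on $W_\tau$ with $\dim C+\age(C)-n=\beta$. Let $\sigma^e$ act on $C_\beta$ by $g_{e,w}$. Then
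\[
\int_{A_w(d)}|\omega|=\sum_\beta\Ind_e[C_\beta]\,\LL^{-\beta-d\wt(w)},
\]
and the exponent is an integer whenever $C_\beta\neq\emptyset$.
\end{prop}

\begin{proof}
The variety $A_w(d)$ is the disjoint union of $e$ tubes, permuted cyclically by $\sigma$. So it is enough to compute the integral over the tube of $w$, with its action of $\sigma^e$.

Take $D=dN$ sufficiently divisible, and put $\varpi=t^{1/D}$. The group $G=\Gal(K(D)/K(e))$ acts on $\cU_w$. Let $H\subset G$ be the subgroup of order $N$ generated by $\sigma^d$. At a closed point of a component $C$ of $W_\tau^H$, choose local coordinates $u_1,\dots,u_n$ that are eigenvectors of $H$. There are unique integers $0\leq a_j<N$ such that $\varpi^{-a_j}u_j$ is $H$-invariant. Then $C$ is cut out by $\varpi$ and the $u_j$ with $a_j>0$, and $\age(C)=\sum a_j/N$.

Let $\cU'$ be the dilatation of $\cU_w$ along $W_\tau^H$. Locally, it is obtained by replacing $u_j$ with $u_j/\varpi$ whenever $a_j>0$. It is smooth and affine, it carries an action of $G$, and it contains all $K(d)$-points of the tube. Its special fiber is an affine bundle over $W_\tau^H$ with affine $G$-action. The $H$-fixed locus in this fiber is the affine subbundle on which $u_j/\varpi$ vanishes for all $j$ with $a_j\geq2$. Along it, every positive $a_j$ has dropped by one, and the $\varpi$-adic order of $\omega$ has grown by the number of positive $a_j$.

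Repeat this construction $N$ times. We obtain a smooth affine formal scheme $\cU''$ such that $H$ acts trivially on its special fiber. Then $\cO(\cU'')^H$ surjects onto $\cO(\cU'')/\varpi$, so $\cU''$ is the base change of $\cU''/H$ to $R(D)$. Hence $\cU''/H$ is smooth over $R(d)$, and it is an equivariant weak N\'eron model of the tube.

Its special fiber is a tower of equivariant affine bundles over $W_\tau^H$, of total rank $n-\dim C$ over $C$. By Lemma~\ref{tube lemma}(1), the $\varpi$-adic order of $\omega$ over $C$ is $D\wt(w)+\sum a_j$. Its order with respect to $t^{1/d}$ is therefore $d\wt(w)+\age(C)$, and the formula follows.
\end{proof}

\subsection{A series in two variables}
Infinitely many tubes contain $K(d)$-points. To sum over them without completing $\M$, we introduce a second variable.

Replacing $F$ by $t^{-r}F$ replaces $\omega$ by $t\omega$, adds $1$ to $\wt$, and turns $Z_{X,\omega}(T)$ into $Z_{X,\omega}(\LL^{-1}T)$. So for the rest of Section~\ref{integration} we may assume that $\wt\geq0$.

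Let $h$ be the number of bases of $M$. The functions $\varphi_B^2$ are permuted by $\sigma$, so their elementary symmetric functions $s_1,\dots,s_h$ lie in $\cO(W)$. Put $\psi_j=s_j^{h!/j}$ and $\kappa=2\cdot h!$. By \eqref{wt phi} and the theory of Newton polygons,
\[
\rho(x):=-\min_j\val\psi_j(x)=\kappa\wt(\trop(x)).
\]
As $\wt$ is proper, the locus $\{\rho=q\}$ is a quasi-compact open of $W^{\mathrm{an}}$ for each $q\in\Q$. We define
\[
\cZ(S,T)=\sum_{d>0}\sum_{i\geq0}\Big(\int_{\{\rho=i/d\}(d)}|\omega|\Big)S^iT^d\in\M[\![S,T]\!].
\]

\begin{prop}\label{tropical sum}
There is a polynomial $Q$ with $Q\cZ\in\M[S,T]$ which is a product of factors $1-\LL^{-a}S^{\kappa a}T^b$ of the following two kinds:
\begin{enumerate}
\item $b>0$ and $a/b=\wt(v)$ for a vertex $v$;
\item $b=0$ and $a>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\Lambda=V\cap\frac1{mN_0}\Z^m$. If $x\in W(K(d))$ and $w=\trop(x)$, then $dw\in\Lambda$ and $\sigma^dw=w$. We only consider pairs $(d,w)$ with these two properties. By additivity, $\cZ$ is the sum of the terms
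\[
\Big(\int_{A_w(d)}|\omega|\Big)S^{\kappa d\wt(w)}T^d,
\]
with one term for each $\sigma$-orbit of pairs.

\medskip
\noindent
\textit{Reduction to finitely many classes.}
Choose a multiple $N_1$ of $N_0$ such that $g_{d,w}$, as an automorphism of $\mathbb T$, depends only on the class of $(d,dw)$ in $(\Z\oplus\Lambda)/N_1(\Z\oplus\Lambda)$. The \emph{type} of $(d,w)$ consists of this class, the cell $\tau$ of $w$, and the length $e$ of the orbit of $w$. There are finitely many types, and $\sigma$ permutes them.

Let $(d,w)$ and $(d',w')$ have the same type. They define the same subvarieties $C_\beta\subset W_\tau$, but with different actions $g_{e,w}$ and $g_{e,w'}$. These differ by an element of the subtorus $\mathbb S\subset\mathbb T$ spanned by $\tilde w'-\tilde w$. The torus $\mathbb S$ preserves $W_\tau$ by Lemma~\ref{tube lemma}(2). It commutes with $g_{e,w}$, $g_{e,w'}$ and $g_{d,w}$, because $\tilde w'-\tilde w$ is fixed by $\sigma^e$. Being connected, it preserves $C_\beta$. It acts freely, and the two actions agree on $C_\beta/\mathbb S$. So by \eqref{torsor} they give the same class $[C_\beta]$.

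The class $\Ind_e[C_\beta]$ is also unchanged when $w$ is replaced by $\sigma w$. Hence it depends only on $\beta$ and on the $\sigma$-orbit $\mathfrak o$ of the type. By Proposition~\ref{descent}, $\cZ$ is a finite $\M$-linear combination of series
\[
\frac1e\sum_{(d,w)\text{ of type in }\mathfrak o}\LL^{-\beta-d\wt(w)}S^{\kappa d\wt(w)}T^d .
\]
Such a series is a sum over orbits, so it lies in $\Z[\LL^{\pm1}][\![S,T]\!]$, where we now treat $\LL$ as an indeterminate. To show that it becomes a polynomial after multiplication by $Q$, we may therefore drop the factor $\frac1e\LL^{-\beta}$ and adjoin roots of $\LL$.

\medskip
\noindent
\textit{Summation over cones.}
Let $V_f\subset V$ be the fixed space of $\sigma^f$. By inclusion and exclusion over the divisors $f$ of $e$, it suffices to sum over the points $(d,dw)$ of a lattice coset in the relatively open cone over $\{1\}\times(\tau\cap V_f)$. On this cone $d\wt(w)$ is a linear function of $(d,dw)$. So the sum is rational, and as a denominator we can take a product of factors $1-\LL^{-a}S^{\kappa a}T^b$ attached to the rays of the closed cone. Here $(b,a)$ is the value of $(d,d\wt(w))$ at a sufficiently divisible point of the ray.

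A ray with $d=0$ is spanned by a non-zero recession direction $u$ of $\tau$. There $a=\max_Bu(B)-\langle\alpha,u\rangle$, which is positive by Lemma~\ref{interior}.

Any other ray passes through $(1,p)$, where $p$ is an extreme point of $\bar\tau\cap V_f$. Let $\tau'\subset\bar\tau$ be the cell containing $p$. It is stable under $\sigma^f$. Since $\tau'$ is relatively open and $p$ is extreme, we have $\bar\tau'\cap V_f=\{p\}$. Take a vertex $v\in\bar\tau'$. The barycenter of its orbit under $\sigma^f$ lies in $\bar\tau'\cap V_f$, so it equals $p$. As $\wt$ is $\sigma$-invariant and affine on $\bar\tau'$, we get $a/b=\wt(p)=\wt(v)$.
\end{proof}

\subsection{The poles of the motivic zeta function}

\begin{thm}\label{poles}
The series $Z_{X,\omega}(T)$ has poles in $P=\{-\wt(v)\mid v\text{ a vertex}\}$.
\end{thm}

\begin{proof}
Choose a regular proper flat $R$-scheme $\mathcal W$ containing $W$ as the complement of a strict normal crossings divisor $\sum_jE_j$. As $\psi_h$ is a unit on $W$, we can arrange by blowing up outside $W$ that $\psi_1,\dots,\psi_h$ generate an invertible fractional ideal $\cO(\sum b_jE_j)$.

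Let $N_j=\ord_{E_j}t$. Let $\nu_j$ be the order along $E_j$ of $\omega$, as a section of the relative logarithmic canonical bundle of $(\mathcal W,\sum E_j)$. We have $b_j\geq0$, since $\rho\geq0$. If $E_j$ is horizontal, then $b_j>0$ because $\wt$ is proper, and $\nu_j=1+\ord_{E_j}\omega>0$.

Let $J$ be a set of indices containing a vertical one, and let $E_J^o$ be the corresponding open stratum. Locally along $E_J^o$ we write $t=u\prod_{j\in J}u_j^{N_j}$, where $u$ is a unit and $u_j$ is an equation of $E_j$. Consider the $K(d)$-points of $W$ that reduce to $E_J^o$ and satisfy $\val(u_j)=k_j/d$, for given integers $k_j>0$ with $\sum k_jN_j=d$.

The substitution $u_j=t^{k_j/d}u_j'$, with the $u_j'$ invertible, gives an equivariant weak N\'eron model for this set of points. It has equation $u\prod(u_j')^{N_j}=1$. On it, $\omega$ has order $\sum k_j\nu_j$, and $d\cdot\rho=\sum k_jb_j$. By \eqref{torsor}, its special fiber has class $(\LL-1)^{|J|-1}[\widetilde E_J^o]$, where $\widetilde E_J^o\to E_J^o$ is the usual cover of degree $\gcd_{j\in J}N_j$. Summing over the $k_j$, we obtain
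\begin{equation}\label{snc}
\cZ(S,T)=\sum_J(\LL-1)^{|J|-1}[\widetilde E_J^o]\prod_{j\in J}\frac{\LL^{-\nu_j}S^{b_j}T^{N_j}}{1-\LL^{-\nu_j}S^{b_j}T^{N_j}} .
\end{equation}

Let $\mathcal R$ be the localization of $\M[\![T]\!]$ at all $1-\LL^{-j}$ with $j>0$. Setting $S=1$ in the right hand side of \eqref{snc} gives an element of $\mathcal R$. By \cite[Section~2.4]{LN}, this element depends only on the function field of $W$ and on $\omega$, and it is the image of $Z_{X,\omega}(T)$. (In loc.~cit.\ the horizontal components along which $\omega$ does not vanish are left out of the boundary. This makes no difference, since for them $\nu_j=1$ and $(\LL-1)\LL^{-1}/(1-\LL^{-1})=1$.)

We now have two expressions for $\cZ$ as a quotient of polynomials, one from \eqref{snc} and one from Proposition~\ref{tropical sum}. Cross-multiply them and set $S=1$. Both denominators become units of $\mathcal R$. It follows that $Q(1,T)Z_{X,\omega}(T)$ is equal in $\mathcal R$ to an element of $\M[T]$. Hence $cZ_{X,\omega}(T)\in\M[T]_P$ for a product $c$ of elements $1-\LL^{-j}$. The series $Z_{X,\omega}(T)$ is rational over $\M$ by \cite[Section~6.5]{Ha}, so Lemma~\ref{localization} finishes the proof.
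\end{proof}

\section{Exponents of the Picard--Fuchs equation}\label{PF}

\subsection{A vanishing theorem}
When $\cE$ is a logarithmic cotangent bundle, the incidence variety in the next proof is the likelihood correspondence, compare \cite{Hu}.

\begin{lem}\label{vanishing}
Let $A$ be $k$ or $R(N)$. Let $Y$ be a regular integral scheme, proper and flat over $A$ of relative dimension $n$, with closed fiber $Y_k$. Let $\cE$ be a globally generated vector bundle of rank $n$ on $Y$ such that $c_n(\cE)$ has non-zero degree on the generic fiber. Then
\[
H^q(Y_k,\textstyle\bigwedge^p\cE\otimes(\det\cE)^{-1})=0\qquad\text{for }p+q<n.
\]
\end{lem}

\begin{proof}
Choose a surjection $\cO_Y^c\to\cE$, and let $\mathfrak X\subset Y\times_A\A^c_A$ be the total space of its kernel. This scheme is regular and integral. It is the zero scheme of the tautological section of $\cE$, and it has codimension $n$. So $\omega_{\mathfrak X/A}$ has a Koszul resolution whose term in degree $-p$ is the pullback of $\bigwedge^p\cE^\vee\otimes\det\cE\otimes\omega_{Y/A}$.

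The projection $f\colon\mathfrak X\to\A^c_A$ is proper. It is dominant, since otherwise $\cE$ would have a nowhere vanishing section on the generic fiber. For dimension reasons it is then generically finite. By Grauert--Riemenschneider vanishing, which holds for excellent $\Q$-schemes with dualizing complexes \cite{Mu}, we have $R^if_*\omega_{\mathfrak X/A}=0$ for $i>0$.

Therefore the derived fiber of $Rf_*\omega_{\mathfrak X/A}$ at the origin of $\A^c_k$ has no cohomology in positive degrees. We compute this fiber with the Koszul resolution, whose terms are flat over $\A^c_A$. Over the origin all its differentials vanish. We find that
\[
H^i(Y_k,\textstyle\bigwedge^p\cE^\vee\otimes\det\cE\otimes\omega_{Y_k})=0\qquad\text{for }i>p.
\]
The scheme $Y_k$ is Gorenstein, and Serre duality with $i=n-q$ gives the claim.
\end{proof}

\subsection{The logarithmic de Rham complex}
The $l_i$ embed $U_{K^a}$ as a closed subvariety of $\Gm^m/\Gm$. Its initial degenerations are the smooth varieties $U_\tau$, so it is sch\"on. We apply \cite[Propositions~2.3, 3.9 and~3.10]{HK}. They give a multiple $N$ of $N_0$ and a toric $R(N)$-scheme with the following properties. It is attached to a unimodular subdivision of the tropicalization of $U$, the closure $\cY$ of $U_{K(N)}$ in it is proper, and the multiplication map from $(\Gm^m/\Gm)\times\cY$ to it is smooth. Each of our vertices $v$ lies in the tropicalization, because $M_v$ is connected and so has no loops. We choose the subdivision so that every $v$ is one of its vertices.

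Then $\cY$ is regular, its special fiber $\cY_k$ is reduced, and $\cY\setminus U_{K(N)}$ is a strict normal crossings divisor. Let
\[
\cE=\Omega^1_{\cY/R(N)}(\log)
\]
be the bundle of relative forms with logarithmic poles along this divisor. It is a quotient of the logarithmic cotangent bundle of the toric scheme, so it is generated by the forms $\dlog(l_i/l_j)$. A vertex $v$ gives a component $Y_v$ of $\cY_k$. It is a normal crossings compactification of $U_v$, and $\cE|_{Y_v}$ is its logarithmic cotangent bundle.

The top Chern number of $\cE|_{Y_v}$ is $(-1)^n\chi(U_v)$. This is the beta invariant of $M_v$, which is positive because $M_v$ is connected \cite{Cr}. The same argument applies to the generic fiber of $\cY$, by Lemma~\ref{interior}. So \emph{Lemma~\ref{vanishing} applies both to $\cY$ and to each $Y_v$.}

\medskip
\noindent
Let $\cL_U=y^{-1}\cO_U(n+1)$. This line bundle is a direct summand of the direct image of $\cO_W$, and is stable under the exterior derivative. The form $\omega$ trivializes $\Omega^n_U\otimes\cL_U$. We extend $\cL_U$ to a line bundle $\cL$ on $\cY$ by requiring that $\omega$ trivialize $\det\cE\otimes\cL$.

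The forms $\eta_B$ generate $\det\cE$. By \eqref{eta}, $\varphi_B^{-1}$ generates $\cL$ wherever $\eta_B$ generates $\det\cE$. As $\varphi_B^r$ is a unit on $U_{K(N)}$, the exterior derivative extends to an integrable logarithmic connection
\[
\nabla\colon\cL\to\Omega^1_{\cY}(\log)\otimes\cL .
\]
Here $\Omega^1_{\cY}(\log)$ denotes the bundle of logarithmic differentials over $k$, taken $t$-adically continuous on $R(N)$. It is an extension of $\cE$ by $\cO_{\cY}\dlog t$. The residue of $\nabla$ along a boundary divisor $E$ is
\begin{equation}\label{residue}
\max_B\big(-\tfrac1r\ord_E\varphi_B^r\big).
\end{equation}
For $E=Y_v$ this is $N\wt(v)$. For horizontal $E$ it is $\max_Bu(B)-\langle\alpha,u\rangle$, where $u_i=\ord_E(l_i/l_1)$. The vector $u$ is not constant, because $U$ is closed in the torus. So by Lemma~\ref{interior} the horizontal residues are positive.

Let $\cC=(\bigwedge^\bullet\cE\otimes\cL,\nabla)$ be the relative de Rham complex, and put $\cH=\mathbb H^n(\cY,\cC)$. The Gauss--Manin operator $\theta$ on $\cH$ is the connecting map of the sequence
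\begin{equation}\label{GM}
0\to\cC[-1]\xrightarrow{\ \dlog t\,\wedge\ }\Omega^\bullet_{\cY}(\log)\otimes\cL\to\cC\to0 .
\end{equation}
The form $\omega$ is a global section of the last term of $\cC$, so it has a class $[\omega]\in\cH$. The ideals of $\cY_k$ and $Y_v$ are stable under logarithmic derivations. We can therefore restrict \eqref{GM} to these subschemes.

\begin{lem}\label{leading}
Let $v$ be a vertex. The image of $[\omega]$ in $\cH_v=\mathbb H^n(Y_v,\cC|_{Y_v})$ is not zero, and the only eigenvalue of $\theta$ on $\cH_v$ is $\wt(v)$.
\end{lem}

\begin{proof}
We have $\cL\cong(\det\cE)^{-1}$, so Lemma~\ref{vanishing} gives $H^q(Y_v,\cC^p)=0$ for $p+q<n$. By the hypercohomology spectral sequence, the map $H^0(Y_v,\cC^n)\to\cH_v$ is injective. As $\omega$ vanishes nowhere as a section of $\cC^n$, the first claim follows.

For $s\in k$, replace $\nabla$ by $\nabla-s\dlog t$. This does not change $\cC$, and it changes the connecting map to $\theta-s$. The new residue along $Y_v$ is $N(\wt(v)-s)$. The logarithmic tangent bundle of $\cY$ has a canonical section along $Y_v$, given locally by $u\partial_u$ for an equation $u$ of $Y_v$. By Cartan's formula, contraction with this section is a homotopy between zero and multiplication by the residue on the middle term of \eqref{GM}, restricted to $Y_v$. If $s\neq\wt(v)$, this complex is therefore acyclic, and $\theta-s$ is bijective on $\cH_v$.
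\end{proof}

\begin{lem}\label{injective}
If $(W,\omega)$ is non-resonant, then the restriction map $\cH\to H^n_{\dR}(W/K)\otimes_KK(N)$ is injective.
\end{lem}

\begin{proof}
Lemma~\ref{vanishing}, applied to $\cY$, gives $\mathbb H^{n-1}(\cY_k,\cC|_{\cY_k})=0$. So multiplication by $t^{1/N}$ is injective on $\cH$, and $\cH$ embeds into $\cH\otimes K(N)$. Moreover, $H^n_{\dR}(U,\cL_U)$ is a direct summand of $H^n_{\dR}(W/K)$. It remains to show that
\begin{equation}\label{clean}
\cH\otimes K(N)\to H^n_{\dR}(U,\cL_U)\otimes_KK(N)
\end{equation}
is injective. We may check this after choosing an abstract field embedding $K(N)\to\CC$. Let $\mathbb V$ be the local system of $\cL_U$ on the resulting complex arrangement complement $U_\CC$, and let $j$ be the inclusion of $U_\CC$ into $\cY_\CC$.

By \eqref{residue}, no residue on $\cY_\CC$ is an integer $\leq0$. So the logarithmic de Rham complex is quasi-isomorphic to $j_!\mathbb V$, while the complex with arbitrary poles along the boundary computes $Rj_*\mathbb V$, see \cite{De,EV1}. Hence \eqref{clean} is the natural map $H^n_c(U_\CC,\mathbb V)\to H^n(U_\CC,\mathbb V)$.

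This map can be computed on any compactification. Blowing up the dense edges gives a normal crossings compactification of $U_\CC$, see \cite{STV}. The monodromy of $\mathbb V$ around the divisor of a flat $I$ is $\exp(\pm2\pi i\alpha(I))$, which differs from $1$ by assumption. On this compactification, the extension of $\mathbb V$ by zero agrees with its derived direct image. So \eqref{clean} is an isomorphism.
\end{proof}

\subsection{Vertices give exponents}

\begin{thm}\label{exponents}
If $(W,\omega)$ is non-resonant, then $b_\omega(\wt(v))=0$ for every vertex $v$.
\end{thm}

\begin{proof}
Let $\overline W$ be a smooth compactification of $W$, and let $X'$ be a smooth proper variety with birational morphisms to $X$ and to $\overline W$. The operator $D_\omega$ kills the class of $\omega$ on $X$, and hence on $X'$. The pullback $H^n_{\dR}(\overline W/K)\to H^n_{\dR}(X'/K)$ is injective and commutes with $\theta$. So $D_\omega$ kills the class of $\omega$ on $\overline W$, and hence on $W$.

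As $D_\omega$ has coefficients in $R$, it acts on $\cH$. By Lemma~\ref{injective} we have $D_\omega[\omega]=0$ in $\cH$. On $\cH_v$ the element $t$ acts as zero, so $b_\omega(\theta)$ kills the image of $[\omega]$. By Lemma~\ref{leading}, this is only possible if $b_\omega(\wt(v))=0$.
\end{proof}

\section{Application to the monodromy conjecture}

\subsection{The monodromy property}

\begin{thm}\label{main}
Let $X$ be a Calabi--Yau variety of dimension $n$ over $K$ with volume form $\omega$. Assume that $(X,\omega)$ is birational to a non-resonant arrangement cover. Then $Z_{X,\omega}(T)\in\M_k^{\hat\mu}[\![T]\!]$ has poles in a finite set $P\subset\Q$ such that, for every $s\in P$,
\begin{enumerate}
\item $b_\omega(-s)=0$, and
\item $\exp(2\pi is)$ is an eigenvalue of $\sigma$ on $H^n(X_{K^a},\Q_\ell)$.
\end{enumerate}
In particular, $X$ has the monodromy property of \cite[Section~2.3]{HN2}.
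\end{thm}

\begin{proof}
Take the set $P$ of Theorem~\ref{poles}. Then (1) is Theorem~\ref{exponents}, and (2) follows from \eqref{eigen}.
\end{proof}

\begin{rem}
Non-resonance was used only to show that \eqref{clean} is injective. Theorem~\ref{poles} holds without it. For a resonant cover, however, our argument produces exponents on the compactly supported cohomology of $W$, and it does not show that they occur on $X$.
\end{rem}

\subsection{Complete families}

\begin{cor}\label{families}
Let $r\geq2$ and $m$ satisfy $m(r-1)=r(n+1)$. Let $G\in K[x_0,\dots,x_n]$ be a form of degree $m$ which defines $m$ hyperplanes in general position over $K^a$. Then every Calabi--Yau variety $X$ over $K$ that is birational to the cyclic cover $z^r=G$ of $\PP^n_K$ satisfies the conclusions of Theorem~\ref{main}. This applies in particular to $r=2$ and $m=2n+2$.
\end{cor}

\begin{proof}
Put $F=G^{r-1}$ and $y=z^{r-1}$, so that $z=G/y$. Away from its branch locus, the cyclic cover is then an arrangement cover with all $\alpha_i$ equal to $1-1/r$. The only dense edges are the hyperplanes themselves, so it is non-resonant.

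The branch divisor has normal crossings and $\alpha_i<1$. Hence $1+\ord_E\omega>0$ for every divisor $E$ over $W$, and $\omega$ is regular on $X$. As the canonical bundle of $X$ is trivial, $\omega$ is a volume form.
\end{proof}

\noindent
Sheng, Xu and Zuo constructed crepant resolutions of these covers in two series: $r=2$ with $n\geq3$ \cite{SXZ2}, and $r=(n+3)/2$ with $n\geq3$ odd \cite{SXZ1}. In both series the resolutions are strict Calabi--Yau manifolds, and moving the hyperplanes gives all their small deformations. Corollary~\ref{families} covers every one-parameter degeneration of the branch divisor in these families.

\subsection{A degeneration with two poles}

\begin{ex}\label{example}
Let $n\geq3$ and $r=2$, and take
\[
F=x_1\cdots x_n\,(tx_0-x_1-\dots-x_n)\,F_0,
\]
where $F_0$ is a product of $n+1$ general rational linear forms with $F_0(1,0,\dots,0)=1$. Let $X$ be a crepant resolution of the double cover. The first $n+1$ factors form a basis $B_0$ with $\val\Delta_{B_0}=1$, and all other $\Delta_B$ are units. There are two vertices: the origin, and the projection to $V$ of the indicator vector of $B_0$. Their weights are $0$ and $(n-1)/2$. So $Z_{X,\omega}(T)$ has poles in $\{0,-(n-1)/2\}$, and $-1$ is a monodromy eigenvalue when $n$ is even.

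We check by counting points that the second pole really occurs. Suppose that $Z_{X,\omega}(T)\in\M[T]_{\{0\}}$. Spread out this relation together with a normal crossings model of $X$. For a suitable prime power $q\equiv1\bmod4$, the Haar integrals
\[
J_d=\int_{W(\mathbb F_q(\!(\varpi)\!))}|\omega|,\qquad t=\varpi^d,
\]
are then quasi-polynomial in $d$ for large $d$.

Only the residue disc of $(1:0:\dots:0)$ gives a contribution that depends on $d$. This contribution is $\frac12\sum_\chi f_\chi^{*(n+1)}(\varpi^d)$. Here $\chi$ runs over the four characters of $\mathbb F_q(\!(\varpi)\!)^\times$ with $\chi^2=1$, the function $f_\chi$ is the restriction of $\chi|\cdot|^{-1/2}$ to the maximal ideal, and $*$ is additive convolution.

By Tate's local functional equation, the Fourier transform of $\chi|\cdot|^{s-1}$ is $\Gamma(\chi,s)\chi|\cdot|^{-s}$. For unramified $\chi$ we have $\Gamma(\chi,s)=(1-\chi(\varpi)q^{s-1})/(1-\chi(\varpi)q^{-s})$, and for the two ramified characters $\Gamma(\chi,s)=\pm q^{s-1/2}$. Comparing Fourier transforms near infinity, we get $J_d=c_0+c_1q^{-d(n-1)/2}$ for large even $d$, where
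\[
c_1=\frac12\sum_\chi\frac{\Gamma(\chi,\frac12)^{n+1}}{\Gamma(\chi^{n+1},\frac{n+1}2)}
=\begin{cases}
2\,\dfrac{1-q^{-(n+1)/2}}{1-q^{(n-1)/2}}&\text{if $n$ is odd,}\\[3mm]
q^{-n/2}-\dfrac{1-q^{-1}}{q^{n-1}-1}&\text{if $n$ is even.}
\end{cases}
\]
For $n\geq3$ we have $c_1\neq0$, which is a contradiction. Also $c_0>0$, so $0$ is a pole too.

The same argument works after any finite base change. A Calabi--Yau variety with an equivariant Kulikov model has only one pole \cite{HN2}. So $X$ has no such model over any finite extension of $K$.
\end{ex}

\end{document}
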